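\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cac}{\mathcal C}
\newcommand{\bv}{\mathbf V}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary Gaussian bound for fractional SDEs]{An elementary proof of the Gaussian density bound for equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baudoin, Ouyang and Tindel proved that the solution of an elliptic equation driven by a fractional Brownian motion with Hurst parameter $H>1/2$ has a smooth density with a Gaussian upper bound, under a skew-symmetry condition on Lie brackets. We give a short proof which uses neither Malliavin calculus nor Gaussian concentration. It rests on a union bound and an integration by parts in $\R^d$. The bracket condition is not needed, and ellipticity is required only at the starting point.
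\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $H\in(\frac12,1)$ and let $B$ be a fractional Brownian motion (fBm) in $\R^d$. Its coordinates are independent centered Gaussian processes starting from $0$, with $\EE[(B^i_t-B^i_s)^2]=|t-s|^{2H}$. We study the Young differential equation
\begin{equation}\label{eq:sde}
X_t=x+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,\qquad x\in\R^d.
\end{equation}

Smoothness of the law of $X_t$ goes back to \cite{BH,HN}. The first Gaussian bound on its density $p_X(t,\cdot)$ is the main theorem of Baudoin, Ouyang and Tindel \cite[Theorems 1.3 and 3.14]{BOT}. They take $C^\infty$-bounded fields such that $V_1,\ldots,V_d$ form a basis at every point and $[V_i,V_j]=\sum_k\omega_{ij}^kV_k$, with smooth bounded coefficients satisfying $\omega_{ij}^k=-\omega_{ik}^j$. Their conclusion is that, for every $t>0$, the density is smooth and
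\begin{equation}\label{eq:bot}
p_X(t,y)\le c_t^{(1)}\exp\Big(-\frac{(|y|-c^{(2)}_{t,x})^2}{c_3\,e^{c_4t}\,t^{2H}}\Big),
\end{equation}
where, as $t\downarrow0$, $c_t^{(1)}$ grows at most like a power of $1/t$ and $c^{(2)}_{t,x}$ converges.

For uniformly elliptic fields and $t\le1$, Baudoin, Nualart, Ouyang and Tindel \cite{BNOT} removed the bracket condition and found the optimal powers of $t$. They rely on the tail estimate of Cass, Litterer and Lyons \cite{CLL}, whose proof, like the shorter one in \cite{DOR}, uses Gaussian isoperimetry. Both \cite{BOT} and \cite{BNOT} reach the density by integrating by parts on Wiener space, which requires moments of the higher Malliavin derivatives and of the inverse Malliavin matrix. For additive noise, Gaussian bounds are obtained without Malliavin calculus in \cite{LPS}. A recent account of tail estimates, including lower bounds, is given in \cite{BGW}.

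The purpose of this note is to prove (\ref{eq:bot}) without any of this machinery. We need only part of the assumptions of \cite{BOT}.

\begin{hypothesis}\label{hyp}
The fields $V_0,\ldots,V_d$ are smooth, and:

\smallskip\noindent
\emph{(i)} For each $k\ge0$ there is $M_k<\infty$ such that $|D^kV_i|\le M_k$ on $\R^d$ for $0\le i\le d$.

\smallskip\noindent
\emph{(ii)} At the starting point $x$, the matrix $V(x)$ with columns $V_1(x),\ldots,V_d(x)$ is invertible, say $|V(x)^{-1}|\le\Lambda$.
\end{hypothesis}

\begin{theorem}\label{thm:main}
Under Hypothesis \ref{hyp}, $X_t$ has a smooth density for every $t>0$, and
\begin{equation}\label{eq:main}
p_X(t,y)\le\frac{C\,e^{Ct^3}}{t^{dH}}\exp\Big(-c\,\frac{|y-x|^2}{t^{2H}}\Big),\qquad y\in\R^d.
\end{equation}
Here $c>0$ depends only on $d$, $H$ and $(M_k)$, while $C$ also depends on $\Lambda$.
\end{theorem}

This contains (\ref{eq:bot}), with the stated behavior of the constants; see Remark \ref{rem:bot}.

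The proof is organized around one random variable, the least number $N$ of intervals into which time must be cut for the driving path to be small on each of them. Over such an interval the flow is close to the identity. Hence the solution moves by at most $N$, and the derivatives of the flow are at most exponential in $N$. A union bound shows that $N$ has a Gaussian tail. For smoothness, we freeze all of $B$ except $d$ Gaussian variables, which affect its increments only on a short interval $[0,\ep]$. With high probability $X_t$ is a local diffeomorphism of these variables, so ordinary integration by parts makes its characteristic function decay. Finally, a Lipschitz density with Gaussian tails obeys a pointwise Gaussian bound.

Several of these ideas have earlier sources. The count $N$ is a H\"older version of the greedy partition of \cite{CLL}. Freezing all but finitely many Gaussian coordinates is the stratification method of \cite{DLS}, and the Fourier argument for Lemma \ref{lem:split} is the usual one for local nondeterminism \cite{Pi}. A time window whose length depends on the frequency is used by Fournier and Printems \cite{FP}, and together with Malliavin calculus by De Marco \cite{DM}. Their window lies at the end of the time interval, while ours lies at the beginning. The approach to the solution map through the implicit function theorem can be found in \cite{Ba,CL}. Our contribution is the elementary tail bound for $N$ and the way these ideas are combined. The other results of \cite{BOT}, on functional inequalities and on the case $H<\frac12$, are not treated here.

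\smallskip\noindent
\textbf{Notations:} We fix $\ga=\frac12(H+\frac12)$, so that $\frac12<\ga<H$. For a path $g$ and an interval $I=[s,t]$ of length $|I|$, we set
\[
g(I)=g_t-g_s,\qquad \|g\|_{I,\ga}=\sup_{J\subset I}\frac{|g(J)|}{|J|^\ga},\qquad g^I_u=g_{s+u|I|}-g_s\quad(0\le u\le1).
\]
We write $\|\cdot\|_\ga$ for $\|\cdot\|_{[0,1],\ga}$, so that $\|g^I\|_\ga=|I|^\ga\|g\|_{I,\ga}$. The Banach space of paths $g:[0,1]\to\R^m$ with $g_0=0$ and $\|g\|_\ga<\infty$ is denoted by $\cac_0^\ga(\R^m)$.

The positive constants $c,c_0,c_1,\delta$ depend only on $d$, $H$ and $(M_k)$. The constants $C$ and $\rho$ may also depend on $\Lambda$, and $C_k$ on $k$ as well. None of them depends on time, and $c,C,C_k$ may change from line to line.

\section{Elementary calculus for fractional Brownian motion}

This section recalls the classical facts we use and derives two lemmas from them.

\subsection{Gaussian tools}
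For each $\ep>0$ the process $(\ep^{-H}B_{\ep s})_{s\ge0}$ is again a fBm, and $\|B\|_\ga$ has moments of all orders by Kolmogorov's criterion. If $b$ is a coordinate of $B$ and $f$ is a step function with compact support in $\R_+$, the finite sum $b(f)=\int f\,db$ satisfies
\begin{equation}\label{eq:var}
\EE[b(f)^2]=a_H\int_\R|\hat f(\lambda)|^2|\lambda|^{1-2H}d\lambda\le A_H\Big(\int|f|^{1/H}\Big)^{2H},
\end{equation}
where $a_H,A_H>0$ depend only on $H$. The equality is the spectral representation of fBm \cite{PT}. The inequality is that of Hardy and Littlewood on fractional integrals; see \cite{MMV}.

\begin{lemma}\label{lem:split}
There is $\kappa>0$, depending only on $H$, such that for every $\ep>0$ one can write
\[
B_s=\tilde B_s+\min(s/\ep,1)\,\xi,\qquad s\ge0,
\]
where $\xi$ has law $\mathcal N(0,\kappa\,\ep^{2H}\id)$ on $\R^d$ and is independent of the process $\tilde B$.
\end{lemma}

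\begin{proof}
By scaling and independence of the coordinates, it is enough to treat $\ep=1$ and one coordinate $b$. The Fourier transform of $\mathbf 1_{[0,1]}$ is bounded and is $O(1/|\lambda|)$, so it is square integrable against $|\lambda|^{2H-1}d\lambda$. Parseval's identity, the Cauchy--Schwarz inequality and (\ref{eq:var}) then give $|\int_0^1f|^2\le C\,\EE[b(f)^2]$. By the Riesz representation theorem, there is $\eta\neq0$ in the closed linear span of $b$ with $\EE[\eta\,b_s]=\min(s,1)$ for all $s$. Put $\xi=\eta/\EE[\eta^2]$. The process $b_s-\min(s,1)\xi$ is jointly Gaussian with $\xi$ and uncorrelated with it, hence independent of it.
\end{proof}

\subsection{Differential equations driven by a small path}
We use Young's inequality on $[0,1]$ (see \cite{FV}) in the form
\begin{equation}\label{eq:young}
\Big\|\int_0^\cdot f\,dw\Big\|_\ga\le K_\ga\,(\|f\|_\infty+\|f\|_\ga)\,\|w\|_\ga .
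\end{equation}
Let $\bv$ be the matrix with columns $V_0,\ldots,V_d$, and set $W_s=(s,B_s)$. Then (\ref{eq:sde}) reads $dX=\bv(X)\,dW$. This equation has a unique $\ga$-H\"older solution for every initial point and every $\ga$-H\"older driving path \cite{FV}. We denote by $\Phi(a,w)$ the value at time $1$ of the solution started at $a\in\R^d$ and driven by $w\in\cac_0^\ga(\R^{1+d})$. By an affine change of time, the flow of (\ref{eq:sde}) across an interval $I$ is $\Phi(\cdot,W^I)$. For $z\in\R^d$, let $\bar z$ be the linear path $\bar z_u=(0,uz)$, whose norm is $\|\bar z\|_\ga=|z|$.

\begin{lemma}\label{lem:local}
There are $\delta>0$ and $\rho\in(0,\delta/2)$ with the following properties.

\smallskip\noindent
\emph{(i)} On $\R^d\times\{\|w\|_\ga<\delta\}$ the map $\Phi$ is smooth, and
\[
|\Phi(a,w)-a|\le1,\qquad|(\partial_a\Phi)^{-1}|\le2,\qquad|D^k\Phi|\le C_k\quad(k\ge1).
\]
\emph{(ii)} If $\|w\|_\ga<\rho$ and $|z|<\rho$, the Jacobian matrix of $z\mapsto\Phi(x,w+\bar z)$ has an inverse of norm at most $2\Lambda$.
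\end{lemma}

\begin{proof}
For $Y\in\cac_0^\ga(\R^d)$ we have $\|D^k\bv(a+Y)\|_\ga\le\|D^{k+1}\bv\|_\infty\|Y\|_\ga$. H\"older functions form a Banach algebra under $\|\cdot\|_\infty+\|\cdot\|_\ga$, so Taylor's formula with integral remainder shows that $(a,Y)\mapsto\bv(a+Y)$ is smooth for this norm. By (\ref{eq:young}), the map
\[
\Gamma(a,w,Y)=\int_0^\cdot\bv(a+Y_u)\,dw_u\in\cac_0^\ga(\R^d)
\]
is smooth as well. It is bounded, together with each of its derivatives, on the set where $\|w\|_\ga\le1$ and $\|Y\|_\ga\le1$. Since $\Gamma$ is linear in $w$, we can choose $\delta\le1$ so that $\Gamma$ and $\partial_Y\Gamma$ have norm at most $\frac12$ when $\|w\|_\ga<\delta$ and $\|Y\|_\ga\le1$.

Then $\Gamma(a,w,\cdot)$ is a contraction of the closed unit ball, its fixed point $Y(a,w)$ is interior, and $\Phi(a,w)=a+Y_1(a,w)$. By the implicit function theorem $Y$ is smooth, with
\[
DY=(\id-\partial_Y\Gamma)^{-1}\,\partial_{(a,w)}\Gamma .
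\]
The inverse has norm at most $2$. Differentiating this identity repeatedly thus bounds all the derivatives of $\Phi$, by constants which do not involve $\Lambda$. At $w=0$ we have $Y=0$, and the identity gives
\[
\partial_a\Phi(a,0)=\id,\qquad\partial_w\Phi(x,0)\,\bar z=V(x)z .
\]
As $D^2\Phi$ is bounded, the two bounds on inverses follow by decreasing $\delta$ and then taking $\rho$ small.
\end{proof}

\section{Estimates for the solution and its density}

Fix $T\ge1$; smaller times will be handled by scaling. Call an interval $I$ \emph{good} if $\|W^I\|_\ga<\delta$. Subintervals of good intervals are good, and almost surely all short enough subintervals of $[0,T]$ are good. Let $N$ be the least number of good intervals in a partition of $[0,T]$, with endpoints restricted to $T\mathbb Q$ so that $N$ is measurable. By Lemma \ref{lem:local}(i),
\begin{equation}\label{eq:displacement}
|X_T-x|\le N.
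\end{equation}

\subsection{Tail inequality}
A large value of $N$ forces many large increments of $B$ over non-overlapping intervals. Each such configuration is controlled by a single Gaussian variable.

\begin{proposition}\label{prop:tail}
For every $r\ge0$ we have $\PP(N\ge r)\le\exp(CT^3-c\,r^2/T^{2H})$.
\end{proposition}

\begin{proof}
Let $n\ge2T/\delta$ be an integer. We call dyadic the subintervals $[jT2^{-m},(j+1)T2^{-m}]$ of $[0,T]$, and we write $\ell_J=n|J|/T$.

\smallskip\noindent
\textit{Step 1: Finding large increments.}
Suppose that $N\ge4n$. In a minimal partition, the union of two neighbors is not good. Pairing neighbors gives $2n$ non-overlapping intervals which are not good, and at least $n$ of them have length at most $T/n$. For each of these, $\|B^I\|_\ga\ge\delta-|I|\ge\delta/2$, and therefore
\[
\frac\delta2\Big(\frac nT\Big)^\ga\le\|B\|_{I,\ga}\le\frac2{1-2^{-\ga}}\ \sup_{J\subset I,\ J\text{ dyadic}}\frac{|B(J)|}{|J|^\ga}.
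\]
The second inequality holds because any interval is tiled, up to its endpoints, by its maximal dyadic subintervals, and there are at most two of each length. Consequently there are non-overlapping dyadic intervals $J_1,\ldots,J_n$ with $\ell_{J_j}\le1$, and vectors $v_1,\ldots,v_n$ among the $2d$ signed coordinate vectors, such that
\begin{equation}\label{eq:config}
v_j\cdot B(J_j)\ge c_0\,\ell_{J_j}^{\ga},\qquad j=1,\ldots,n.
\end{equation}

\smallskip\noindent
\textit{Step 2: One configuration.}
Fix a deterministic choice of such $J_j$ and $v_j$, and set
\[
f=\sum_{j=1}^n\ell_{J_j}^{-H}\,v_j\mathbf 1_{J_j},\qquad S=\sum_{j=1}^n\ell_{J_j}^{\ga-H}\ge n .
\]
Since the intervals do not overlap, $\int|f|^{1/H}=\sum_j|J_j|/\ell_{J_j}=T$. By (\ref{eq:var}), the centered Gaussian variable $\int f\cdot dB$ has variance at most $dA_HT^{2H}$. It is at least $c_0S$ on the event (\ref{eq:config}), whose probability is therefore at most
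\[
\exp\Big(-\frac{c_0^2\,nS}{2dA_HT^{2H}}\Big)=\prod_{j=1}^n\exp\big(-3\alpha\,\ell_{J_j}^{\ga-H}\big),
\qquad\text{where }\alpha=\frac{c_1n}{T^{2H}},\quad c_1=\frac{c_0^2}{6dA_H}.
\]

\smallskip\noindent
\textit{Step 3: Union bound.}
The possible values $\ell\le1$ of $\ell_J$ form a geometric sequence of ratio $\frac12$, and each is taken by $n/\ell$ dyadic intervals. If $\alpha\ge1$, then $3\alpha\ell^{\ga-H}\ge2\alpha+\ell^{\ga-H}$. Moreover $\exp(-\ell^{\ga-H})\le C\ell^2$, because $\ga<H$. Summing over all configurations, we get
\[
\PP(N\ge4n)\le\Big(2d\sum_\ell\frac n\ell\,e^{-2\alpha}\,C\ell^2\Big)^n\le\big(Cn\,e^{-2\alpha}\big)^n .
\]
When $n\ge T^2$ we have $\alpha\ge c_1n^{1-H}$. So there is $n_0\ge1$, independent of $T$, such that $n\ge n_0T^2$ implies $n\ge2T/\delta$, $\alpha\ge1$ and $Cn\le e^\alpha$. For these $n$,
\[
\PP(N\ge4n)\le\exp(-c_1n^2/T^{2H}).
\]
Taking $n=\lfloor r/4\rfloor$ proves the claim for $r\ge8n_0T^2$. For smaller $r$ it is trivial once $C$ is large, since then $r^2/T^{2H}\le64n_0^2T^3$.
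\end{proof}

In particular, for every $\beta\ge0$, the inequality $(\beta+1)m-cm^2/T^{2H}\le(\beta+1)^2T^{2H}/(4c)$ yields
\begin{equation}\label{eq:exp-moment}
\EE[e^{\beta N}]\le\sum_{m\ge1}e^{\beta m}\,\PP(N\ge m)\le e^{C(1+\beta)^2T^3}.
\end{equation}

\subsection{Decay of the characteristic function}

\begin{proposition}\label{prop:fourier}
For every integer $k\ge1$ and every $\theta\in\R^d$ with $|\theta|\ge1$,
\[
\big|\EE[e^{\ii\theta\cdot X_T}]\big|\le e^{C_kT^3}\,|\theta|^{-k/2}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction to an integral over $\R^d$.}
Define $\ep\le1$ by $\ep^H=|\theta|^{-1/2}$ and apply Lemma \ref{lem:split}. We have $W^{[0,\ep]}=w+\bar\xi$, where $w_u=(\ep u,\tilde B_{\ep u})$. After time $\ep$ the paths $B$ and $\tilde B$ have the same increments, so the flow $\Psi$ of (\ref{eq:sde}) from time $\ep$ to time $T$ depends only on $\tilde B$. Thus
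\[
X_T=F(\xi),\qquad\text{where}\quad F(z)=\Psi\big(\Phi(x,w+\bar z)\big),
\]
and the map $F$ and the event $A=\{\|w\|_\ga<\rho\}$ are determined by $\tilde B$.

Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on $\{|z|\le\rho/2\}$ and compactly supported in $\{|z|<\rho\}$. Since $\|w\|_\ga\le\ep+\|B^{[0,\ep]}\|_\ga+|\xi|$, scaling shows that $\|w\|_\ga$ and $|\xi|$ have $k$-th moments at most $C_k\ep^{kH}$. By Markov's inequality, $\mathbf 1_A\,\chi(\xi)=1$ outside an event of probability at most $C_k\ep^{kH}$. As $\xi$ is independent of $\tilde B$, it follows that
\begin{equation}\label{eq:reduction}
\big|\EE[e^{\ii\theta\cdot X_T}]\big|\le C_k\ep^{kH}+\EE\Big[\mathbf 1_A\Big|\int_{\R^d}e^{\ii\theta\cdot F(z)}\vp(z)\,dz\Big|\Big],
\end{equation}
where $\vp$ is $\chi$ times the Gaussian density of $\xi$. The derivatives of $\vp$ of order at most $k$ have $L^1(\R^d)$ norm at most $C_k\ep^{-kH}$.

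\smallskip\noindent
\textit{Step 2: Pathwise bounds on $F$.}
We work on $A$, with $|z|<\rho$. Restricting a minimal partition to $[\ep,T]$ shows that $F$ is the map $z\mapsto\Phi(x,w+\bar z)$ followed by at most $N$ maps $\Phi(\cdot,W^I)$ with $I$ good. By Lemma \ref{lem:local}, each of these maps $G$ satisfies $|(DG)^{-1}|\le K$ and $|D^jG|\le K$ for $1\le j\le k+1$, with a constant $K=C_k\ge1$. If a map $g$ satisfies $|D^jg|\le R^j$ for these $j$, then Fa\`a di Bruno's formula, which has at most $j!$ terms, gives
\[
|D^j(G\circ g)|\le j!\,KR^j\le\big((k+1)KR\big)^j .
\]
By induction on the number of maps, and since $N\ge1$,
\begin{equation}\label{eq:F}
|(DF)^{-1}|\le C_k^N,\qquad|D^jF|\le C_k^N\quad(1\le j\le k+1).
\end{equation}

\smallskip\noindent
\textit{Step 3: Integration by parts.}
The vector field $U=(DF)^{-1}\theta/|\theta|$ satisfies $U\cdot\nabla e^{\ii\theta\cdot F}=\ii|\theta|e^{\ii\theta\cdot F}$. By (\ref{eq:F}), $U$ and its derivatives up to order $k$ are bounded by $C_k^N$. Set $\mathcal L\vp=\operatorname{div}(\vp U)$. Integrating by parts $k$ times, we obtain on $A$
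\[
\Big|\int e^{\ii\theta\cdot F}\vp\,dz\Big|=|\theta|^{-k}\Big|\int e^{\ii\theta\cdot F}\mathcal L^k\vp\,dz\Big|\le C_k^N\,|\theta|^{-k}\ep^{-kH}.
\]
Insert this in (\ref{eq:reduction}) and use (\ref{eq:exp-moment}). Since $\ep^{kH}=|\theta|^{-k/2}$, the proposition follows.
\end{proof}

\subsection{Gaussian upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: Times $t=T\ge1$.}
By Proposition \ref{prop:fourier} and Fourier inversion, $X_T$ has a smooth density $p$. The case $k=2d+4$ gives $|\nabla p|\le L:=e^{CT^3}$. Given $y\in\R^d$, we thus have $p\ge p(y)/2$ on the ball of center $y$ and radius $p(y)/(2L)$. At least half of this ball lies at distance $|y-x|$ or more from $x$. Integrating $p$ over that half, and then using (\ref{eq:displacement}) and Proposition \ref{prop:tail}, we find
\[
p(y)^{d+1}\le CL^d\,\PP\big(|X_T-x|\ge|y-x|\big)\le\exp\Big(CT^3-c\,\frac{|y-x|^2}{T^{2H}}\Big).
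\]
Taking the $(d+1)$-th root gives (\ref{eq:main}), because $T^{dH}\le e^{dT^3}$.

\smallskip\noindent
\textit{Step 2: Times $t<1$.}
The process $Z_s=t^{-H}(X_{ts}-x)$ solves an equation of the form (\ref{eq:sde}) started at $0$, driven by the fBm $t^{-H}B_{ts}$, with the fields
\[
t^{1-H}V_0(x+t^H\,\cdot\,),\qquad V_i(x+t^H\,\cdot\,),\quad1\le i\le d.
\]
These satisfy Hypothesis \ref{hyp} with the same $M_k$ and $\Lambda$. Step 1 therefore applies to $Z_1$ with the same constants, and (\ref{eq:main}) follows from $p_X(t,y)=t^{-dH}p_Z(1,t^{-H}(y-x))$.
\end{proof}

\begin{remark}\label{rem:bot}
Since $(|y|-|x|-t^H)^2\le2|y-x|^2+2t^{2H}$, the bound (\ref{eq:main}) implies (\ref{eq:bot}) with
\[
c_t^{(1)}=C\,t^{-dH}e^{c+Ct^3},\qquad c^{(2)}_{t,x}=|x|+t^H,\qquad c_3=2/c,
\]
and any $c_4\ge0$. In particular $c_3$ and $c_4$ do not depend on $x$. The prefactor does, as in the proof in \cite{BOT}, and this cannot be avoided under the assumptions made there: for $d=1$, $V_0=0$ and $V_1(y)=1/(1+y^2)$, one has $p_X(t,x)=(1+x^2)/(\sqrt{2\pi}\,t^H)$.
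\end{remark}

\end{document}
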